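\documentclass[nofootinbib,prd]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Naked Singularities in Distorted Gravity beyond the WKB Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the one loop Zero Point Energy (ZPE) of the graviton behaves near a naked singularity, in the variational approach to the Wheeler-DeWitt equation. Neither the WKB approximation nor effective masses are used, and the transverse-traceless constraint is imposed exactly. For static, spherically symmetric singularities of power type with non-negative energy density, we prove matching upper and lower bounds on the local number of finite-energy graviton modes. It follows that every distortion that damps the UltraViolet modes enough to give a finite ZPE makes the ZPE vanish at the singularity. For rapidly decaying distortions the decay is a power law fixed by the geometry alone: $r^{(\sqrt{17}-1)/2}$ for the negative mass Schwarzschild metric and $r^{2\sqrt2}$ for the Reissner-Nordstr\"om naked singularity. The exponential suppression previously found in Gravity's Rainbow does not survive in the exact mode sum.
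\end{abstract}
\maketitle

\section{Introduction}

A singularity that is not hidden by a horizon can influence distant observers, so it matters how quantum fields behave near it. The standard example is the Schwarzschild solution with negative mass $-\bar M$, whose static slices carry the metric
\begin{equation}
\frac{dr^{2}}{1+2\bar MG/r}+r^{2}d\Omega^{2},\qquad r>0. \label{NS}
\end{equation}
Its classical perturbations have been studied in detail, together with the boundary condition they require at $r=0$ \cite{IH,GHI,GD}. On the quantum side, Garattini and Majumder \cite{GM} computed the graviton Zero Point Energy (ZPE) on this background. They treated the Wheeler-DeWitt (WDW) equation as an eigenvalue problem for an induced cosmological constant $\Lambda$. The UltraViolet (UV) divergences were removed by a distortion of the gravitational field, either Gravity's Rainbow \cite{MagSmo,GaMa} or a Noncommutative geometry \cite{RGPN}. In the first case the WKB method gives
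\begin{equation}
\frac{\Lambda}{8\pi G}=-\frac{1}{3\pi^{2}}\sum_{i=1}^{2}\int_{E^{\ast}}^{\infty}E\,g_{1}g_{2}\,\frac{d}{dE}\left(\frac{E^{2}}{g_{2}^{2}}-m_{i}^{2}(r)\right)^{3/2}dE. \label{WKB}
\end{equation}
Here $g_{1},g_{2}$ are the Rainbow's functions, $E^{\ast}$ is the zero of the bracket, and the effective masses are $m_{1}^{2}=6/r^{2}+15\bar MG/r^{3}$ and $m_{2}^{2}=6/r^{2}+9\bar MG/r^{3}$. For
\begin{equation}
g_{1}=\left(1+\beta\frac{E}{E_{P}}\right)e^{-\alpha E^{2}/E_{P}^{2}},\qquad g_{2}=1, \label{GRw}
\end{equation}
they found that $\Lambda$ is suppressed by the factor $\exp(-9\alpha\bar MG/r^{3}E_{P}^{2})$ as $r\to0$. In the Noncommutative case their result vanishes like $r^{3/2}$. They regarded the choice (\ref{GRw}) as special, and they left charged and rotating singularities open. The result is reviewed in Ref.~\cite{Ga15}, and we know of no later improvement.

Two steps behind Eq.~(\ref{WKB}) are uncontrolled exactly where the conclusion is drawn. The first is the WKB approximation. In terms of the proper distance $x$ from the singularity, $m_{1}^{2}\simeq10/(3x^{2})$ and $m_{2}^{2}\simeq2/x^{2}$. Such barriers have no small WKB parameter, and waves penetrate them with a power law tail that Eq.~(\ref{WKB}) omits. The second is the reduction to two scalar equations with effective masses. As Garattini and Nicolini \cite{GN21} pointed out, the graviton operator does not map transverse-traceless (TT) tensors to TT tensors, and the mismatch is negligible only at small curvature. They proposed to correct the operator by a trace term and a longitudinal term.

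Here we avoid both steps and work with the operator projected on TT tensors. The central result is the two-sided estimate
\begin{equation}
N(\omega)\asymp\omega^{3}\min\{1,\omega x\}^{\eta} \label{intro}
\end{equation}
for the number of modes per unit volume with frequency at most $\omega$, at distance $x$ from the singularity. The exponent $\eta>0$ is explicit, and $\asymp$ means that the ratio of the two sides lies between positive constants. This improves on Ref.~\cite{GM} in three ways. Regularity of the ZPE is proved for the exact mode sum, under a condition on the distortion that is also necessary. The true rate of vanishing is found, and it differs from the WKB rate. The result covers a class of singularities that includes the Reissner-Nordstr\"om and Janis-Newman-Winicour \cite{JNW} solutions.

The analytic tools are classical: energy estimates with cutoffs in the style of Caccioppoli and Agmon \cite{Agmon}, and weighted estimates in the style of Kondrat'ev \cite{Kond}. Spectral asymptotics near singularities of scalar operators are studied, for example, in Refs.~\cite{Ivrii,CDHT}. The additional difficulty here is the TT constraint, which makes the operator nonlocal.

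Section \ref{p1} defines the backgrounds and the exact ZPE density. Section \ref{p2} proves Eq.~(\ref{intro}). Sections \ref{p3} and \ref{p4} apply it to Gravity's Rainbow and to Noncommutative geometry, and Section \ref{p5} contains the conclusions. Three lemmas are proved in the appendices. We set $\hbar=1$, take the speed of light to be $1$, and fix a unit of length. The letters $c,C$ denote positive constants that depend only on the background.

\section{Setting Up the Exact ZPE Calculation from the WDW Equation}
\label{p1}

We write the metric of a static, spherically symmetric slice $\Sigma$ as
\begin{equation}
g=r^{2}(s)\left(ds^{2}+d\Omega^{2}\right),\qquad 0<s<\infty,
\end{equation}
and put $\kappa=r'/r$, where a prime denotes $d/ds$. The radial and tangential eigenvalues of the Ricci tensor, and the scalar curvature, are given by
\begin{equation}
r^{2}R_{n}=-2\kappa',\qquad r^{2}R_{T}=1-\kappa^{2}-\kappa',\qquad r^{2}R=2-2\kappa^{2}-4\kappa'. \label{Ric}
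\end{equation}
We make two assumptions:
\begin{enumerate}
\item[(a)] $r=s^{q}r_{0}(s)$, where $q>0$ and $r_{0}$ is smooth and positive on $[0,\infty)$;
\item[(b)] $R\geq0$, which on a static slice means that the energy density is non-negative.
\end{enumerate}
Near $s=0$ we have $r^{2}R=2q(2-q)/s^{2}+O(1/s)$, so (b) forces $q\leq2$. The curvature $R_{n}$ diverges at $s=0$, and the proper distance from this point is $x=\int_{0}^{s}r\,ds\simeq r_{0}(0)s^{q+1}/(q+1)$.

The exponents that govern the problem are
\begin{equation}
\nu=\frac12\sqrt{q^{2}+6q+1},\qquad \sigma=\frac{1-q}{2}+\nu,\qquad \eta=\frac{2\sigma}{q+1}. \label{exp}
\end{equation}
Thus $\sigma$ and $\sigma_{-}=\sigma-2\nu$ are the roots of $\sigma^{2}+(q-1)\sigma-2q=0$. Squaring shows that, for $0<q\leq2$,
\begin{equation}
\max\{\tfrac12,q\}<\nu\leq q+\tfrac34,\qquad 2\nu<5,\qquad 0<\sigma<q+1. \label{ineq}
\end{equation}
The main examples are listed below. The Reissner-Nordstr\"om metric has $g^{rr}=1-2m/r+Q_{e}^{2}/r^{2}$, with $Q_{e}\neq0$ and $m<|Q_{e}|$. The Janis-Newman-Winicour metric has a length scale $r_{J}$ and a parameter $|\gamma|<1$.
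\begin{center}
\begin{tabular}{l|c|c|c|c}
 & $r(s)$ & $R$ & $q$ & $2\sigma$\\ \hline
Schwarzschild, Eq.~(\ref{NS}) & $2\bar MG\sinh^{2}\frac s2$ & $0$ & $2$ & $\sqrt{17}-1$\\
Reissner-Nordstr\"om & $m(1-\cosh s)+|Q_{e}|\sinh s$ & $2Q_{e}^{2}/r^{4}$ & $1$ & $2\sqrt2$\\
Janis-Newman-Winicour & $r_{J}\sinh^{1-\gamma}\frac s2\,\cosh^{1+\gamma}\frac s2$ & $2(1-\gamma^{2})/(r\sinh s)^{2}$ & $1-\gamma$ & $\gamma+\sqrt{\gamma^{2}-8\gamma+8}$
\end{tabular}
\end{center}

At second order in a TT perturbation $h_{ij}$, the potential term of the WDW operator is $Q(h)/(64\pi G)$, where $Q(h)=\int_{\Sigma}h^{ij}(\triangle_{L}^{m}h)_{ij}\,dV$. The modified Lichnerowicz operator is \cite{GaMa,GN21}
\begin{equation}
(\triangle_{L}^{m}h)_{ij}=-\nabla^{k}\nabla_{k}h_{ij}-2R_{ikjl}h^{kl}+R_{ik}h_{j}^{k}+R_{jk}h_{i}^{k}-4R_{i}^{k}h_{kj}+Rh_{ij}.
\end{equation}
In three dimensions a traceless tensor satisfies $R_{ikjl}h^{ij}h^{kl}=-2R_{ij}h^{ik}h_{k}^{j}+\frac12R|h|^{2}$. For a smooth TT tensor of compact support we therefore have
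\begin{equation}
Q(h)=\int_{\Sigma}\left(|\nabla h|^{2}+2R_{ij}h^{ik}h_{k}^{j}\right)dV. \label{Q}
\end{equation}
Integrating by parts and commuting derivatives gives the standard Bochner identity
\begin{equation}
\frac12\int_{\Sigma}|\nabla_{k}h_{ij}-\nabla_{i}h_{kj}|^{2}dV=\int_{\Sigma}\left(|\nabla h|^{2}+3R_{ij}h^{ik}h_{k}^{j}-\tfrac12R|h|^{2}\right)dV.
\end{equation}
We eliminate the Ricci term between the two formulas and use (b):
\begin{equation}
Q(h)=\frac13\int_{\Sigma}\left(|\nabla h|^{2}+|\nabla_{k}h_{ij}-\nabla_{i}h_{kj}|^{2}+R|h|^{2}\right)dV\geq\frac13\int_{\Sigma}|\nabla h|^{2}dV. \label{pos}
\end{equation}
For flat space this kind of positivity goes back to Brill and Deser \cite{BD}.

Let $\mathcal H$ be the $L^{2}$ closure of the real, smooth, compactly supported TT tensors, and let $P$ be the orthogonal projection on $\mathcal H$. The graviton operator $H\geq0$ is the Friedrichs extension of $P\triangle_{L}^{m}$, that is, the self-adjoint operator associated with the closure of $Q$. The projection implements the correction proposed in Ref.~\cite{GN21}. The Friedrichs extension expresses the usual finite-energy boundary condition at a naked singularity \cite{IH,GHI,GST}.

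The optimal Gaussian wave functional assigns the energy $\omega/2$ to a mode with $Hh=\omega^{2}h$. A distortion replaces $\omega$ by a weight $W(\omega)$. Let $\Pi_{\omega}$ be the spectral projection of $H$ on $[0,\omega^{2}]$, and let $h^{(k)}$ be an orthonormal basis of its range. We define
\begin{equation}
N(\omega,s)=\sum_{k}|h^{(k)}|^{2},\qquad \frac{\Lambda(s)}{8\pi G}=-\frac12\int_{0}^{\infty}W(\omega)\,dN(\omega,s), \label{ZPE}
\end{equation}
where the sum is evaluated at any point of the sphere labelled by $s$. In words, the energy of each mode is distributed in space according to $|h|^{2}$, which is how its kinetic energy is distributed. Eq.~(\ref{WKB}) is recovered, up to a constant normalization, when $N$ is replaced by its WKB form $(6\pi^{2})^{-1}\sum_{i}(\omega^{2}-m_{i}^{2})_{+}^{3/2}$. So Eq.~(\ref{ZPE}) is the exact counterpart of the quantity studied in Ref.~\cite{GM}.

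\section{Counting the Graviton Modes near the Singularity}
\label{p2}

The operator $H$ commutes with rotations and reflections. It therefore splits into sectors labelled by a spherical harmonic $Y_{lm}$ and a parity \cite{RW}. Put $\lambda=\sqrt{l(l+1)}$ and $\mu=\sqrt{\lambda^{2}-2}$. In each sector a traceless tensor is described by three radial functions $h=(h_{0},h_{1},h_{2})$, which are its radial, mixed and tangential amplitudes. In the odd sectors $h_{0}$ is absent. We write $\hat h=r^{3}h$ and introduce the local energy
\begin{equation}
\mathcal E_{t}(h)=\int_{0}^{t}r\left(|h'|^{2}+(\lambda^{2}+s^{-2})|h|^{2}\right)ds.
\end{equation}

\begin{lemma}\label{L1}
Only $l\geq2$ occurs in $\mathcal H$. The transversality condition reads
\begin{equation}
\text{even:}\quad \hat h_{0}'=\frac{\sqrt3}{2}\lambda\hat h_{1},\quad \hat h_{1}'=\mu\hat h_{2}+\frac{\lambda}{\sqrt3}\hat h_{0};\qquad\quad \text{odd:}\quad \hat h_{1}'=\mu\hat h_{2}. \label{TT}
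\end{equation}
Moreover $\|h\|^{2}=\int r^{3}|h|^{2}ds$ and $Q(h)=\int r(|h'|^{2}+h\cdot Vh)\,ds$, where $V$ is a symmetric matrix with
\begin{equation}
(Vh)_{2}=(\mu^{2}-2\kappa')h_{2}-2\kappa\mu h_{1}. \label{V2}
\end{equation}
There is an $s_{0}>0$, independent of the sector, such that $|V|\leq C(\lambda^{2}+s^{-2})$ for $s\leq s_{0}$, and
\begin{equation}
\mathcal E_{s_{0}}(h)\leq C\,Q(h). \label{coer}
\end{equation}
\end{lemma}

The proof is in Appendix \ref{appA}. By Eq.~(\ref{TT}), each sector contains one free function $u$, namely $u=\hat h_{0}$ for even parity and $u=\hat h_{1}$ for odd parity. We write $\mathcal Lh=-h''-\kappa h'+Vh$.

For $s,t\leq s_{0}$ and $0<d\leq s/2$, the definition of $\mathcal E$ and the Sobolev inequality on $[s-d,s]$ give
\begin{align}
\int_{0}^{t}r^{3}|h|^{2}ds&\leq C\,t^{2q}(\lambda^{2}+t^{-2})^{-1}\mathcal E_{t}(h), \label{I1}\\
|h(s)|^{2}&\leq C\left(d^{-1}s^{-3q}\int_{0}^{s}r^{3}|h|^{2}+d\,s^{-q}\mathcal E_{s}(h)\right), \label{I2}\\
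|h(s)|^{2}&\leq C\,s^{1-q}\mathcal E_{s}(h)=C\,s^{2\sigma-2\nu}\mathcal E_{s}(h). \label{I3}
\end{align}
The third line follows from the first two with $d=s/2$.

Set $s_{1}=\min\{2^{-8}s_{0},1/3\}$. The next lemma, proved in Appendix \ref{appB}, says that modes of large angular momentum stay away from the singularity.

\begin{lemma}\label{L2}
Let $\omega^{-1/(q+1)}\leq t\leq s_{1}$ and $L=\omega t^{q}$. In any sector, every $h$ in the range of $\Pi_{\omega}$ satisfies
\begin{equation}
\mathcal E_{t}(h)\leq C\omega^{2}(1+\lambda/L)^{-8}\|h\|^{2}.
\end{equation}
\end{lemma}

The last lemma, proved in Appendix \ref{appC}, describes a mode at the singularity.

\begin{lemma}\label{L3}
Let $h$ lie in one sector and in the domain of $H$. Let $\tau\leq\min\{s_{0},1/\lambda\}$, and put
\begin{equation}
\mathcal K^{2}=\tau^{1-q}\left(\mathcal E_{\tau}(h)+\tau^{2q+2}\int_{0}^{\tau}r^{3}|Hh|^{2}ds\right).
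\end{equation}
Then there is a number $a$ with $|a|\leq C\mathcal K$ such that, for $0<s\leq\tau$,
\begin{equation}
\left|h(s)-a\,(s/\tau)^{\sigma}(0,0,1)\right|\leq C\mathcal K\,(s/\tau)^{\sigma+1/8}.
\end{equation}
In particular $|h(s)|^{2}\leq C\mathcal K^{2}(s/\tau)^{2\sigma}$.
\end{lemma}

We can now count the modes.

\begin{theorem}\label{T1}
Assume (a) and (b). There is an $\omega_{0}$ such that, for all $0<s\leq s_{1}$ and $\omega\geq\omega_{0}$,
\begin{equation}
c\,\omega^{3}\min\{1,\omega x\}^{\eta}\leq N(\omega,s)\leq C\,\omega^{3}\min\{1,\omega x\}^{\eta}. \label{main}
\end{equation}
As $s\to0$, the measures $x^{-\eta}dN(\cdot,s)$ converge in total variation on bounded intervals to a positive measure $dN_{0}$. It satisfies $N_{0}(\omega)\asymp\omega^{3+\eta}$ for $\omega\geq\omega_{0}$.
\end{theorem}

\noindent\textit{Proof.} By the addition theorem,
\begin{equation}
N(\omega,s)=\frac{1}{4\pi}\sum_{l\geq2}\sum_{\rm parity}(2l+1)\,n_{l}(\omega,s). \label{sum}
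\end{equation}
Here $n_{l}$ is the squared Hilbert-Schmidt norm of the map $h\mapsto h(s)\in\mathbb R^{3}$ on the range of $\Pi_{\omega}$ in one sector. Up to a factor between $1$ and $3$, it is the supremum of $|h(s)|^{2}$ over unit vectors in that range. For $\omega\geq s_{1}^{-q-1}$ define
\begin{equation}
t=\max\{s,\omega^{-1/(q+1)}\},\qquad L=\omega t^{q},\qquad \Theta=\omega t^{-2q}(s/t)^{2\sigma}.
\end{equation}
Then $L\geq1/t\geq3$ and $L^{2}\Theta\asymp\omega^{3}\min\{1,\omega x\}^{\eta}$. We shall prove that, for some constant $K\geq1$,
\begin{align}
n_{l}(\omega,s)&\leq C\,\Theta\,(1+\lambda/L)^{-3}&&\text{in every sector}, \label{up}\\
n_{l}(K\omega,s)&\geq c\,\Theta&&\text{in the odd sectors with }\lambda\leq L. \label{low}
\end{align}
Summing these in Eq.~(\ref{sum}) gives $N(\omega,s)\leq CL^{2}\Theta$ and $N(K\omega,s)\geq cL^{2}\Theta$. This is Eq.~(\ref{main}), with $\omega_{0}=Ks_{1}^{-q-1}$.

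In the outer region $s\geq\omega^{-1/(q+1)}$ we have $t=s$. In the inner region $s<\omega^{-1/(q+1)}$ we have
\begin{equation}
L=1/t,\qquad \omega=t^{-q-1},\qquad \Theta=\omega^{2}s^{2\sigma}t^{-2\nu}. \label{inner}
\end{equation}

\textit{Upper bound, outer region.} Let $h$ be a unit vector in the range of $\Pi_{\omega}$. Eq.~(\ref{I2}) with $d=1/(2L)$ gives
\begin{equation}
|h(s)|^{2}\leq C\,\Theta\left(\int_{0}^{s}r^{3}|h|^{2}+\omega^{-2}\mathcal E_{s}(h)\right).
\end{equation}
The integral is at most $1$. For $\lambda\geq L$ it is also at most $C\omega^{-2}\mathcal E_{s}(h)$, by Eq.~(\ref{I1}). Lemma \ref{L2} now gives Eq.~(\ref{up}).

\textit{Upper bound, inner region.} Take $\tau=t/(1+\lambda t)$. The vector $Hh$ also lies in the range of $\Pi_{\omega}$, and $\|Hh\|\leq\omega^{2}$. We apply Eq.~(\ref{I1}) to $Hh$, apply Lemma \ref{L2} to both $h$ and $Hh$, and use $\tau^{q+1}\omega\leq1$. The result is $\mathcal K^{2}\leq C\tau^{1-q}\omega^{2}(1+\lambda t)^{-8}$. Lemma \ref{L3} for $s\leq\tau$, and Eq.~(\ref{I3}) for $\tau\leq s\leq t$, then give
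\begin{equation}
|h(s)|^{2}\leq C\omega^{2}s^{2\sigma}\tau^{-2\nu}(1+\lambda t)^{-8}=C\,\Theta\,(1+\lambda t)^{2\nu-8}.
\end{equation}
Since $2\nu<5$, Eq.~(\ref{up}) follows.

\textit{Lower bound.} In an odd sector with $\lambda\leq L$ we construct a unit vector $h$ with $|h(s)|^{2}\geq c\Theta$. We then show that, for large $K$, its high frequency part $h^{>}=(1-\Pi_{K\omega})h$ satisfies $|h^{>}(s)|\leq|h(s)|/2$. The vector $\Pi_{K\omega}h$ then proves Eq.~(\ref{low}). In the constructions the radial variable is called $\tilde s$.

In the outer region take $\hat h_{1}=\mu L^{-1}\psi(L(\tilde s-s))$, where $\psi$ is smooth, supported in $(-\frac12,\frac12)$, and $\psi'(0)=1$. Then $\hat h_{2}=\psi'(L(\tilde s-s))$, so $\|h\|^{2}\asymp s^{-3q}/L$ and $Q(h)\leq Cs^{-5q}L$. After normalization, $|h(s)|^{2}\geq c\Theta$ and $Q(h)\leq C\omega^{2}$. Hence $\|h^{>}\|^{2}\leq CK^{-2}$ and $Q(h^{>})\leq C\omega^{2}$. Eq.~(\ref{I2}) with $d=1/(2KL)$ gives $|h^{>}(s)|^{2}\leq C\Theta/K$, as required.

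In the inner region put $z=\tilde s/t$ and take $\hat h_{1}=\mu t^{3q+1}z^{3q+\sigma+1}\chi(z)$, where $\chi$ is smooth, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. For $z\leq1$,
\begin{equation}
h_{2}=(3q+\sigma+1)\,z^{\sigma}r_{0}^{-3},\qquad h_{1}=\mu\tilde s\,z^{\sigma}r_{0}^{-3},
\end{equation}
and $\|h\|^{2}\asymp t^{3q+1}$. Cutting $\hat h_{1}$ off at $\tilde s\sim\delta$ changes $h$ by a term of energy $O(\delta^{2\nu})$, so $h$ is in the form domain. By Eq.~(\ref{V2}) and the equation defining $\sigma$, the leading term of $(\mathcal Lh)_{2}$ cancels. Since $\mu\tilde s\leq z$, we obtain $|\tilde s^{2}\mathcal Lh|\leq Cz^{\sigma+1}$, and therefore
\begin{equation}
\|r^{-2}\mathcal Lh\|^{2}\leq Ct^{-q-3}\int_{0}^{2}z^{2\sigma-q-2}dz\leq C\omega^{4}\|h\|^{2}.
\end{equation}
The integral converges because $\nu>q$. Thus $h$ is in the domain of $H$, with $Hh=P(r^{-2}\mathcal Lh)$. After normalization, $|h(s)|^{2}\geq c\Theta$ and $\|Hh\|\leq C\omega^{2}$. Consequently $\|Hh^{>}\|\leq C\omega^{2}$ and $Q(h^{>})\leq C\omega^{2}K^{-2}$. Let $0<\epsilon<1$. We use Lemma \ref{L3} with $\tau=\epsilon t$ when $s\leq\epsilon t$, and Eq.~(\ref{I3}) otherwise. With Eq.~(\ref{inner}) this gives
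\begin{equation}
|h^{>}(s)|^{2}\leq C\,\Theta\left(\epsilon^{-2\nu}K^{-2}+\epsilon^{2(q+1-\nu)}\right).
\end{equation}
Since $\nu<q+1$, the bracket is as small as we wish if we first choose $\epsilon$ small and then $K$ large. This proves Eq.~(\ref{low}).

\textit{The limit.} Fix $\omega$ and a sector. By Lemma \ref{L3} with a fixed $\tau$, the functionals $h\mapsto s^{-\sigma}h_{j}(s)$ on the range of $\Pi_{\omega}$ converge in norm as $s\to0$. On $[0,\omega]$, the measure $s^{-2\sigma}dn_{l}$ is the sum over $j$ of the spectral measures of $\sqrt H$ for the vectors representing these functionals. It therefore converges in total variation. Eq.~(\ref{up}) dominates the sum over $l$, and $x^{\eta}/s^{2\sigma}$ tends to a positive constant. This proves the convergence to $dN_{0}$. The bounds on $N_{0}$ follow from Eq.~(\ref{main}). \hfill$\square$

\section{The Exact ZPE Distorted by Gravity's Rainbow}
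\label{p3}

In Gravity's Rainbow the graviton energy $E$ and the eigenvalue $\omega^{2}$ are related by $\omega=E/g_{2}$, which we take to be an increasing function of $E$. The weight in Eq.~(\ref{ZPE}) is then \cite{GaMa,GM}
\begin{equation}
W(\omega)=E\,g_{1}(E/E_{P})\,g_{2}(E/E_{P}).
\end{equation}
Values of $\omega$ not attained by $E/g_{2}$ do not appear in Eq.~(\ref{WKB}), so for them $W=0$. We state the result for an arbitrary weight, and write $W^{\ast}(\omega)=\sup_{\omega'\geq\omega}|W(\omega')|$.

\begin{theorem}\label{T2}
Assume (a) and (b), and let $W$ be bounded and measurable.
\begin{enumerate}
\item[(i)] If $\int^{\infty}\omega^{2}W^{\ast}d\omega<\infty$, the mode sum (\ref{ZPE}) converges absolutely, $\Lambda$ is bounded on $(0,s_{1}]$, and $\Lambda(s)\to0$ as $s\to0$.
\item[(ii)] If $\int^{\infty}\omega^{2+\eta}W^{\ast}d\omega<\infty$, then as $s\to0$
\begin{equation}
\frac{\Lambda(s)}{8\pi G}=-\left(\mathcal C_{W}+o(1)\right)x^{\eta},\qquad \mathcal C_{W}=\frac12\int_{0}^{\infty}W\,dN_{0}. \label{law}
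\end{equation}
If $W\geq0$, and $W>0$ for all large $\omega$, then $\mathcal C_{W}>0$.
\item[(iii)] Suppose that $|W|$ is non-increasing for large $\omega$. If the condition in (i) fails, then $\int|W|\,dN=\infty$ at every $s\leq s_{1}$. If $W\geq0$ and the condition in (ii) fails, then $x^{-\eta}|\Lambda|\to\infty$ as $s\to0$.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof.} Let $2^{J}\geq\omega_{0}$. By Theorem \ref{T1},
\begin{equation}
\int_{\omega>2^{J}}|W|\,dN\leq\sum_{j\geq J}W^{\ast}(2^{j})N(2^{j+1},s)\leq C\sum_{j\geq J}W^{\ast}(2^{j})\,2^{3j}\min\{1,2^{j}x\}^{\eta}.
\end{equation}
Under the condition in (i), this tends to zero as $J\to\infty$, uniformly in $s$. The remaining part of the integral is at most $\sup|W|\,N(2^{J},s)=O(x^{\eta})$. This proves (i).

Under the condition in (ii), the same tail divided by $x^{\eta}$ tends to zero uniformly in $s$. On $[0,2^{J}]$ we use the convergence to $dN_{0}$, and Eq.~(\ref{law}) follows. The constant is positive in the stated case because $N_{0}(\omega)\to\infty$.

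For (iii), let $n(\omega)\asymp\omega^{k}$ be non-decreasing, with $k>0$. For a sufficiently large $b$ we have $n(b^{j+1})-n(b^{j})\asymp b^{jk}$ for all large $j$. Since $|W|$ is eventually monotone, $\int|W|\,dn$ converges if and only if $\int^{\infty}\omega^{k-1}|W|\,d\omega$ does. The first claim is the case $n=N(\cdot,s)$, $k=3$. The case $n=N_{0}$, $k=3+\eta$ gives $\int W\,dN_{0}=\infty$. The second claim follows, because $\liminf x^{-\eta}\int W\,dN\geq\int_{0}^{\Omega}W\,dN_{0}$ for every $\Omega$. \hfill$\square$

\medskip
For an eventually monotone $|W|$, the condition in (i) is the condition for the ZPE to be finite in flat space. When $g_{2}=1$ it reads $\int^{\infty}E^{3}|g_{1}|\,dE<\infty$. Within this class, therefore, \emph{the ZPE is regular at the singularity if and only if it is UV finite}. No special form of the Rainbow's functions is needed.

Part (ii) applies to the choice (\ref{GRw}) and to $g_{1}=e^{-E/E_{P}}$, $g_{2}=1$. It also applies to
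\begin{equation}
g_{1}=\left(1+c_{2}\frac{E}{E_{P}}\right)e^{-c_{1}E^{2}/E_{P}^{2}},\qquad g_{2}=1+c_{3}\frac{E}{E_{P}},\qquad c_{1},c_{3}>0,
\end{equation}
which was discarded in Ref.~\cite{GM}. In that case $W$ is bounded and vanishes for $\omega\geq E_{P}/c_{3}$. Since $x^{\eta}$ is asymptotically proportional to $r^{2\sigma/q}$, whenever $\mathcal C_{W}\neq0$ we find
\begin{equation}
\Lambda\propto\left\{
\begin{array}{ll}
r^{(\sqrt{17}-1)/2} & \text{negative mass Schwarzschild},\\[2pt]
r^{2\sqrt2} & \text{Reissner-Nordstr\"om},\\[2pt]
r^{\left(\gamma+\sqrt{\gamma^{2}-8\gamma+8}\right)/(1-\gamma)} & \text{Janis-Newman-Winicour},
\end{array}\right. \label{rates}
\end{equation}
as the area radius $r$ tends to zero.

It remains to check that the power law is really present for the choice (\ref{GRw}). For fixed $\alpha$, the constant $\mathcal C_{W}$ is an affine, strictly increasing function of $\beta$, and it is positive at $\beta=0$. It therefore vanishes for exactly one value of $\beta$, which is negative. Ref.~\cite{GM} takes $\beta=-\frac43\sqrt{\alpha/\pi}$, so that the ZPE of flat space vanishes. We claim that with this tuning $\mathcal C_{W}\neq0$ for all $\alpha>0$ outside a discrete set.

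To see this, put $\epsilon=\sqrt\alpha/E_{P}$. Then
\begin{equation}
2\epsilon\,\mathcal C_{W}=F(\epsilon)=\int w(\epsilon\omega)\,dN_{0}(\omega),\qquad w(y)=y\left(1-\frac{4y}{3\sqrt\pi}\right)e^{-y^{2}}.
\end{equation}
The function $F$ is real analytic for $\epsilon>0$, because $N_{0}$ grows polynomially. It suffices to show that $F$ is not identically zero. The function $w$ changes sign once, from positive to negative, at a point $y_{0}$, and $\int_{0}^{\infty}wy^{2}dy=0$. Hence for $k>3$
\begin{equation}
\int_{0}^{\infty}wy^{k-1}dy=\int_{0}^{\infty}wy^{2}\left(y^{k-3}-y_{0}^{k-3}\right)dy<0.
\end{equation}
For $k>3+\eta$, Fubini's theorem gives
\begin{equation}
\int_{0}^{1}F(\epsilon)\,\epsilon^{k-1}d\epsilon=\int\omega^{-k}\left[\int_{0}^{\omega}wy^{k-1}dy\right]dN_{0}(\omega).
\end{equation}
Let $k$ decrease to $3+\eta$. Bounded values of $\omega$ give a bounded contribution. For large $\omega$ the bracket stays below a negative constant, while $\int^{\infty}\omega^{-k}dN_{0}\to\infty$ by Theorem \ref{T1}. The right side thus tends to $-\infty$, which proves the claim. Outside this discrete set of $\alpha$, the exact ZPE follows the power law (\ref{rates}) and is not exponentially suppressed.

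\section{The Exact ZPE Distorted by a Noncommutative Geometry}
\label{p4}

In Refs.~\cite{RGPN,GM} the WKB number of modes is multiplied by $e^{-\theta k_{i}^{2}/4}$, with $k_{i}^{2}=\omega^{2}-m_{i}^{2}(r)$, and then integrated over $\omega$. The local wave number $k_{i}$ has no meaning outside the WKB approximation, so an exact version needs a definition. We replace $k_{i}^{2}$ by the eigenvalue $\omega^{2}$, with which it agrees where the effective masses are negligible. The prescription becomes
\begin{equation}
\frac{\Lambda(s)}{8\pi G}=\int_{0}^{\infty}N(\omega,s)\,e^{-\theta\omega^{2}/4}d\omega. \label{NC}
\end{equation}
This is Eq.~(\ref{ZPE}) with $W(\omega)=-2\int_{\omega}^{\infty}e^{-\theta y^{2}/4}dy$. Theorem \ref{T2} shows that $\Lambda$ vanishes according to Eq.~(\ref{rates}), with a positive coefficient. The same exponents result if one damps the energy of each mode instead, taking $W=\omega e^{-\theta\omega^{2}/4}$.

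Theorem \ref{T1} also gives the whole profile near the singularity. For $\theta\leq\omega_{0}^{-2}$ and $s\leq s_{1}$, with constants independent of $\theta$,
\begin{equation}
\frac{\Lambda(s)}{8\pi G}\asymp\frac{1}{\theta^{2}}\min\left\{1,\frac{x}{\sqrt\theta}\right\}^{\eta}.
\end{equation}
Indeed, put $\omega=y/\sqrt\theta$ in Eq.~(\ref{NC}). The interval $1\leq y\leq2$ gives the lower bound. For the upper bound, use the monotonicity of $N$ when $y\leq1$, and the inequality $\min\{1,yx/\sqrt\theta\}\leq y\min\{1,x/\sqrt\theta\}$ when $y\geq1$. The ZPE thus keeps its flat space order of magnitude $\theta^{-2}$ down to a proper distance of order $\sqrt\theta$, and then falls to zero as a power.

\section{Conclusions}
\label{p5}

The conclusion of Garattini and Majumder, that the distorted ZPE is regular at a naked singularity, holds for the exact TT mode sum. It holds for every UV finite distortion in the sense of Theorem \ref{T2}, and for every singularity satisfying (a) and (b). The mechanism, however, differs from the one suggested by the WKB formula. The distortion only makes the sum converge. The vanishing comes from the geometry, which forces every finite-energy mode to fall off like $s^{\sigma}$. This is why the exponents (\ref{rates}) do not depend on the distortion.

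Our estimates also show that this regularity has a limit. Take $W\geq0$, positive for large $\omega$, and replace $|h|^{2}$ by $|\nabla h|^{2}$ in the mode sum. By Eq.~(\ref{Ulow}) below, the angular average of $|\nabla h|^{2}$ is at least $cx^{-2}$ times that of $|h|^{2}$. The new sum is therefore at least $cx^{\eta-2}$ for small $x$, and it diverges at the singularity because $\eta<2$. No such distortion keeps the gradient of the fluctuations bounded.

The results concern the density (\ref{ZPE}) of the variational WDW scheme, with the finite-energy boundary condition. They do not concern a renormalized stress tensor, or other local densities that differ from (\ref{ZPE}) by a total divergence. Fluctuations of the Maxwell and scalar fields are not included, and the positivity of $H$ does not decide the dynamical stability studied in Refs.~\cite{GHI,GD}. The Kerr naked singularity remains open.

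\appendix

\section{Reduction to radial functions}
\label{appA}

Here we prove Lemma \ref{L1}. We use an orthonormal frame $(n,e_{A})$ with $n$ radial, and write $D_{A}$ for the covariant derivative on the unit sphere. A traceless tensor has components $h_{nn}=\phi$, $h_{nA}=v_{A}$ and $h_{AB}=T_{AB}-\frac12\phi\,\delta_{AB}$, with $T_{AB}$ traceless. Radial derivatives are $r\nabla_{n}h=h'$. From $r\nabla_{A}n=\kappa e_{A}$ we get
\begin{align}
r\nabla_{A}h_{nn}&=D_{A}\phi-2\kappa v_{A},\nonumber\\
r\nabla_{A}h_{nB}&=D_{A}v_{B}-\kappa T_{AB}+\tfrac32\kappa\phi\,\delta_{AB},\label{grad}\\
r\nabla_{A}h_{BC}&=D_{A}T_{BC}-\tfrac12\delta_{BC}D_{A}\phi+\kappa(\delta_{AB}v_{C}+\delta_{AC}v_{B}).\nonumber
\end{align}
Transversality therefore means
\begin{equation}
\phi'+3\kappa\phi+D^{A}v_{A}=0,\qquad v_{A}'+3\kappa v_{A}+D^{B}T_{AB}-\tfrac12D_{A}\phi=0. \label{div}
\end{equation}

Let $Y$ be a real normalized spherical harmonic. Put $Y_{A}=D_{A}Y$ for even parity and $Y_{A}=\epsilon_{A}{}^{B}D_{B}Y$ for odd parity. Let $Y_{AB}$ be the traceless part of $D_{(A}Y_{B)}$. These harmonics obey the standard relations \cite{RW,MP}
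\begin{gather}
\oint|Y_{A}|^{2}=\lambda^{2},\qquad \oint|Y_{AB}|^{2}=\tfrac12\lambda^{2}\mu^{2},\qquad D^{B}Y_{AB}=-\tfrac12\mu^{2}Y_{A},\nonumber\\
D^{2}Y_{A}=(1-\lambda^{2})Y_{A},\qquad D^{2}Y_{AB}=(4-\lambda^{2})Y_{AB}.
\end{gather}
We set
\begin{equation}
\phi=\sqrt{\tfrac23}\,h_{0}Y,\qquad v_{A}=\frac{h_{1}Y_{A}}{\sqrt2\,\lambda},\qquad T_{AB}=\frac{\sqrt2\,h_{2}Y_{AB}}{\lambda\mu},
\end{equation}
with $h_{0}=0$ for odd parity. Then $\oint h_{ij}h^{ij}=h_{0}^{2}+h_{1}^{2}+h_{2}^{2}$, and Eq.~(\ref{div}) becomes Eq.~(\ref{TT}). For $l=0,1$ there is no $T_{AB}$. In that case Eq.~(\ref{div}) is a closed homogeneous system of ordinary differential equations, which has no nonzero solution of compact support.

Squaring Eq.~(\ref{grad}) and integrating over the sphere gives $r^{2}\oint|\nabla h|^{2}=|h'|^{2}+U(h)$, where
\begin{align}
U(h)={}&(\lambda h_{0}-\sqrt3\kappa h_{1})^{2}+\tfrac12(\lambda h_{1}-2\sqrt3\kappa h_{0})^{2}+\tfrac12(\mu h_{1}-2\kappa h_{2})^{2}\nonumber\\
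&+\tfrac12(\mu h_{2}-2\kappa h_{1})^{2}+\tfrac12(\lambda^{2}-6)h_{2}^{2}. \label{U}
\end{align}
Adding the curvature term of Eq.~(\ref{Q}), we find
\begin{equation}
h\cdot Vh=U(h)+2r^{2}\left[\tfrac13(2R_{n}+R_{T})h_{0}^{2}+\tfrac12(R_{n}+R_{T})h_{1}^{2}+R_{T}h_{2}^{2}\right].
\end{equation}
Together with Eq.~(\ref{Ric}), this gives Eq.~(\ref{V2}) and the bound on $|V|$.

Finally, we claim that $U(h)\geq c(\lambda^{2}+\kappa^{2})|h|^{2}$ for all $l\geq2$ once $\kappa$ is large enough. Otherwise there is a sequence with $|h|=1$, $\kappa\to\infty$ and $U/(\lambda^{2}+\kappa^{2})\to0$. Along a subsequence, $h$ converges to a unit vector and $(\lambda,\kappa)/\sqrt{\lambda^{2}+\kappa^{2}}\to(\bar\lambda,\bar\kappa)$. In the limit all five squares in Eq.~(\ref{U}) vanish, with $\lambda$, $\mu$ and $\sqrt{\lambda^{2}-6}$ replaced by $\bar\lambda$, and $\kappa$ by $\bar\kappa$. If $\bar\lambda>0$, the fifth, third and first squares give in turn $h_{2}=h_{1}=h_{0}=0$. If $\bar\lambda=0$, the first three squares give $h=0$. Both cases are contradictions.

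Since $\kappa=q/s+O(1)$, there is an $s_{0}$ such that
\begin{equation}
U(h)\geq c\,(\lambda^{2}+s^{-2})|h|^{2}\qquad(s\leq s_{0}). \label{Ulow}
\end{equation}
Eq.~(\ref{coer}) now follows from Eq.~(\ref{pos}), and it extends by closure to the whole form domain.

\section{Suppression of large angular momenta}
\label{appB}

Here we prove Lemma \ref{L2}. Multiplying $h$ by a cutoff destroys transversality, so we multiply the free function $u$ instead. Let $\lambda t\geq1$ and $2t\leq s_{0}$. Let $\chi$ be equal to $1$ on $[0,t]$ and to $0$ beyond $2t$, with $k$-th derivative $O(t^{-k})$. By Eq.~(\ref{TT}), the replacement $u\to\chi u$ sends $h$ to $T_{\chi}h=\chi h+B_{\chi}h$, where
\begin{equation}
B_{\chi}h=\left(0,\ \frac{2\chi'h_{0}}{\sqrt3\,\lambda},\ \frac{2\chi'h_{1}}{\mu}+\frac{2\chi''h_{0}}{\sqrt3\,\lambda\mu}\right)\ \ \text{(even)},\qquad B_{\chi}h=\left(0,\ 0,\ \frac{\chi'h_{1}}{\mu}\right)\ \ \text{(odd)}.
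\end{equation}
Since $\mu\asymp\lambda$, we have
\begin{equation}
\mathcal E_{2t}(\chi h)\leq C\mathcal E_{2t}(h),\qquad \mathcal E_{2t}(B_{\chi}h)\leq C(\lambda t)^{-2}\mathcal E_{2t}(h).
\end{equation}
By Lemma \ref{L1}, $T_{\chi}$ therefore preserves the form domain. The same statements hold for $\chi^{2}$.

The integral expression for $Q$ in Lemma \ref{L1} satisfies $Q(\chi h)-Q(h,\chi^{2}h)=\int r\chi'^{2}|h|^{2}ds$. Combining this with the bounds above and the Cauchy-Schwarz inequality gives
\begin{equation}
\left|Q(T_{\chi}h)-Q(h,T_{\chi^{2}}h)\right|\leq C(\lambda t)^{-1}\mathcal E_{2t}(h).
\end{equation}
Now let $h$ be in the range of $\Pi_{\omega}$. Then $Q(h,T_{\chi^{2}}h)=\langle Hh,T_{\chi^{2}}h\rangle$, which we estimate by Eq.~(\ref{I1}). Since $T_{\chi}h=h$ on $(0,t]$, Eq.~(\ref{coer}) gives
\begin{equation}
\mathcal E_{t}(h)\leq C\left[\frac{\mathcal E_{2t}(h)}{\lambda t}+\frac{t^{2q}}{\lambda^{2}}\,\mathcal E_{2t}(h)^{1/2}\mathcal E_{2t}(Hh)^{1/2}\right].
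\end{equation}
Let $S(t)$ be the supremum of $\mathcal E_{t}(h)$ over unit vectors in the range of $\Pi_{\omega}$ in the given sector. Then $\mathcal E_{2t}(Hh)\leq\omega^{4}S(2t)$ for such vectors, and so
\begin{equation}
S(t)\leq C\left[\frac{1}{\lambda t}+\left(\frac{\omega t^{q}}{\lambda}\right)^{2}\right]S(2t). \label{iter}
\end{equation}

By Eq.~(\ref{coer}), $S\leq C\omega^{2}$ on $(0,s_{0}]$. This proves the lemma when $\lambda\leq L$. When $\lambda\geq L$ we use $L\geq1/t$, which holds by hypothesis. The bracket in Eq.~(\ref{iter}) is then at most $CL/\lambda$ at each of the scales $t,2t,\dots,2^{7}t$. Eight applications give $S(t)\leq C(L/\lambda)^{8}\omega^{2}$.

\section{The modes at the singularity}
\label{appC}

Here we prove Lemma \ref{L3}. On $(0,\tau)$ put $z=s/\tau$, and note that $\lambda s\leq z$ and $s\leq s_{0}z$. Define the weighted norms
\begin{equation}
[\varphi]_{p}^{2}=\int_{0}^{\tau}z^{-2p}|\varphi|^{2}\frac{ds}{s}.
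\end{equation}
They increase with $p$, and $|\varphi(s)|\leq Cz^{p}([\varphi]_{p}+[s\varphi']_{p})$. Young's inequality in the variable $\ln s$ gives Hardy's inequality
\begin{equation}
\left[s^{\xi}\int_{I}\tilde s^{-\xi}\varphi(\tilde s)\frac{d\tilde s}{\tilde s}\right]_{p}\leq\frac{[\varphi]_{p}}{|p-\xi|},\qquad I=(0,s)\ \text{ if }\xi<p,\qquad I=(s,\tau)\ \text{ if }\xi>p. \label{Hardy}
\end{equation}
Let $f=Hh$, $p_{0}=(1-q)/2$ and $p_{1}=(q+3)/2$. By the definition of $\mathcal K$,
\begin{equation}
[h]_{p_{0}}+[sh']_{p_{0}}+[s^{2}r^{2}f]_{p_{1}}\leq C\mathcal K.
\end{equation}
Eq.~(\ref{ineq}) gives $\sigma_{-}<p_{0}<\sigma-\frac12$ and $\sigma+\frac14\leq p_{1}$. We assume that
\begin{equation}
[h]_{p}+[sh']_{p}\leq C\mathcal K\qquad\text{for some }p\in[p_{0},\sigma), \label{hyp}
\end{equation}
and improve the exponent in three steps.

\textit{Step 1: the components $h_{0}$ and $h_{1}$.} Since $|h|\leq C\mathcal Kz^{p}$ and $p+3q>0$, we have $\hat h\to0$ at $s=0$. We integrate Eq.~(\ref{TT}) from $0$ and apply Eq.~(\ref{Hardy}) with $\xi=-3q$. This gives
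\begin{equation}
[h_{j}]_{p+1}+[sh_{j}']_{p+1}\leq C\mathcal K,\qquad j=0,1. \label{s1}
\end{equation}
Differentiating Eq.~(\ref{TT}) gives $|s^{2}h_{j}''|\leq C(|h|+|sh'|)$ for $j=0,1$. Define the residual
\begin{equation}
y=r^{-2}\mathcal Lh-f,
\end{equation}
which is the part of $\triangle_{L}^{m}h$ removed by the projection. We have shown that $[s^{2}r^{2}y_{j}]_{p}\leq C\mathcal K$ for $j=0,1$.

\textit{Step 2: the residual $y_{2}$.} The equation $Hh=f$ says that $\int y\cdot\hat\varphi\,ds=0$ for every smooth, compactly supported solution $\hat\varphi$ of Eq.~(\ref{TT}). Expressing $\hat\varphi$ through its free function, we obtain, in the sense of distributions,
\begin{equation}
y_{2}'=\mu y_{1}\quad\text{(odd)},\qquad y_{2}''-k^{2}y_{2}=\mu y_{1}'-\frac{\sqrt3}{2}\lambda\mu y_{0}\quad\text{(even)},
\end{equation}
where $k=\lambda/\sqrt2$. A particular solution in the even case is
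\begin{equation}
\tilde y(s)=-\mu\int_{s}^{\tau}\left[\cosh k(s-\tilde s)\;y_{1}(\tilde s)-\sqrt{\tfrac32}\,\sinh k(s-\tilde s)\;y_{0}(\tilde s)\right]d\tilde s.
\end{equation}
In the odd case the same formula holds with $k=0$. Since $\lambda\tau\leq1$,
\begin{equation}
|\tilde y(s)|\leq C\int_{s}^{\tau}\frac{\tilde s}{\tau}\left(|y_{0}|+|y_{1}|\right)\frac{d\tilde s}{\tilde s}.
\end{equation}
We apply Eq.~(\ref{Hardy}) with $\xi=2q+2$, which exceeds $p+1$ because $\sigma<q+1$. This gives $[s^{2}r^{2}\tilde y]_{p+1}\leq C\mathcal K$.

The difference $y_{2}-\tilde y$ solves the homogeneous equation. It is thus a combination of $\cosh(k\tau z)$ and $\sinh(k\tau z)/(k\tau)$, or a constant in the odd case. Regard $\tau^{2q+2}(y_{2}-\tilde y)$ as a function of $z\in(\frac12,1)$. Its norm in the Sobolev space $H^{-1}$ is at most $C\mathcal K$, because $y_{2}$ contains at most two derivatives of $h$, with uniformly smooth coefficients, and $h$ is bounded in $H^{1}$ there. On the space of homogeneous solutions, this norm controls the supremum over $0\leq z\leq1$. The control is uniform for $k\tau\in[0,1]$, by compactness. Hence $s^{2}r^{2}|y_{2}-\tilde y|\leq C\mathcal Kz^{2q+2}$, and so
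\begin{equation}
[s^{2}r^{2}y_{2}]_{p+1}\leq C\mathcal K. \label{s2}
\end{equation}

\textit{Step 3: the component $h_{2}$.} We have $\kappa=q/s+O(1)$ and $\kappa'=-q/s^{2}+O(1)$. By Eq.~(\ref{V2}), the identity $(\mathcal Lh)_{2}=r^{2}(y_{2}+f_{2})$ takes the form
\begin{equation}
-(s\partial_{s}-\sigma)(s\partial_{s}-\sigma_{-})h_{2}=\Phi,\qquad |\Phi|\leq s^{2}r^{2}\left(|y_{2}|+|f_{2}|\right)+Cz\left(|h|+|sh'|\right).
\end{equation}
Take any $\bar p\in(p,p+\frac14]$ with $\bar p\neq\sigma$. Since $\bar p\leq p_{1}$, Eqs.~(\ref{hyp}) and (\ref{s2}) give $[\Phi]_{\bar p}\leq C\mathcal K$. Inverting the two factors by Eq.~(\ref{Hardy}), we obtain
\begin{equation}
h_{2}=az^{\sigma}+bz^{\sigma_{-}}+h_{\ast},\qquad [h_{\ast}]_{\bar p}+[sh_{\ast}']_{\bar p}\leq C\mathcal K. \label{s3}
\end{equation}
Now $[h_{2}-h_{\ast}]_{p_{0}}\leq C\mathcal K$, whereas $[z^{\sigma_{-}}]_{p_{0}}=\infty$. Therefore $b=0$ and $|a|\leq C\mathcal K$.

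If $\bar p<\sigma$, Eqs.~(\ref{s1}) and (\ref{s3}) reproduce Eq.~(\ref{hyp}) with $\bar p$ in place of $p$. Starting from $p_{0}$, we reach $p=\sigma-\frac18$ after a number of steps that depends only on $q$. One more step, with $\bar p=\sigma+\frac18$, and the pointwise bound by the weighted norms complete the proof.

\end{document}
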